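\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\setlist[enumerate,1]{label=(\alph*)}

\def\A{\mathcal{A}}
\def\Ec{\mathcal{E}}
\def\Lc{\mathcal{L}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\ii{\mathrm{i}}
\def\id{\operatorname{id}}
\def\op{\mathrm{op}}
\def\PS{\operatorname{PS}}
\def\Mil{\operatorname{Mil}}
\def\Cr{\operatorname{Cr}}
\def\RG{\mathrm{R}\Gamma}
\def\Md{\overrightarrow{M}}

\title{Perverse sheaves as Milnor sheaves: an elementary proof}
\author{Claude}
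\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dyckerhoff, Kapranov and Soibelman showed that a perverse sheaf on a stratified surface amounts to
the system of its relative cohomology groups on Milnor disks. Their proof passes through stable
$\infty$-categories and Kan extensions. We give a direct proof in which the only algebra performed on
Milnor sheaves is the splitting of finite direct sums. It rests on the fact that a Milnor sheaf is
determined by a local system and by its values on five translates of one disk at each special point.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\paragraph{Contents.}
This paper gives a new proof of the main theorem of Dyckerhoff, Kapranov and Soibelman \cite{DKS},
which describes perverse sheaves on a surface without derived categories and without auxiliary
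choices. The theorem is an equivalence of abelian categories. In \cite{DKS} it is deduced from an
analogous equivalence with coefficients in a stable $\infty$-category (Corollary 3.1.12 there).
We go to the theorem directly, and neither use nor reprove that intermediate result.

\paragraph{Details of the main result.}
Let $X$ be a topological surface, $N$ a finite set of interior points, and $\A$ a Grothendieck
abelian category. A {\em Milnor disk} $(A,A')$ is a closed disk $A\subset X$ with at most one point
of $N$, together with a nonempty finite union $A'$ of disjoint boundary arcs. Milnor disks form a
category $\Md(X,N)$, whose morphisms are isotopies during which arcs may appear or merge and points of
$N$ may enter. {\em Milnor sheaves} are the presheaves on it which satisfy descent for cutting disks
and two normalization conditions. We prove (Theorem \ref{thm:main}) that
\[
h:\PS(X,N;\A)\longrightarrow \Mil(X,N;\A),\qquad (hF)(A,A')=H^0(A,A';F),
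\]
is an equivalence from perverse sheaves to Milnor sheaves. The same holds for the undirected category
$M(X,N)$, in which points of $N$ may also leave (Corollary \ref{cor:undirected}). These are Theorem
3.1.13 and Corollary 3.1.14 of \cite{DKS}. We do not need the assumption made there that a sphere
carries at least two points of $N$.

\paragraph{Method of proof: five disks.}
Away from $N$, a Milnor sheaf $G$ gives a local system $L$. Near a point of $N$, take the unit disk
with one arc at the top and one at the bottom, and translate it by $\pm2$ and $\pm2\ii$. The values of
$G$ on these five disks form a {\em cross}
\[
\begin{tikzcd}
& L_{2\ii}\ar{d}{\delta_+} & \\
L_{-2} & E \ar[swap]{l}{\gamma_-}\ar{r}{\gamma_+} & L_{2}\\
& L_{-2\ii}\ar[swap]{u}{\delta_-} &
\end{tikzcd}
\]
whose four composites are parallel transport in $L$. This defines a functor $r$ from Milnor sheaves to
local systems with crosses. The theorem follows from two facts.
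\begin{enumerate}[label=(\arabic*)]
\item The functor $r$ is fully faithful, because descent splits every value of $G$ into pieces which
are visible in $rG$.
\item The composite $rh$ is an equivalence, because a cross is a two-term complex of sheaves written
out stalk by stalk.
\end{enumerate}

\paragraph{The role of generators.}
In this argument we never build a Milnor sheaf from local data. We only build {\em morphisms} between
given Milnor sheaves, and naturality can be tested on generators. So we need a list of generators of
$\Md(X,N)$ and three relations among them, but no complete presentation. This is the source of the
simplification. It removes the computations of comma categories behind the Kan extensions of
\cite{DKS}, and with them the exit path description of constructible sheaves, the localization
theorems and the theory of paracyclic Segal objects. The standard facts about surfaces and sheaves
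that we do use are stated in the appendix.

\paragraph{Relation to previous work.}
The definitions, the purity property and the construction of $h$ by means of cylinders are due to
\cite{DKS}; we prove what we need about them. Two further observations come from \cite[\S4.2]{DKS}: a
half turn of a disk with two arcs and no special point acts by $-1$, and a cut splits the object $E$
above. A direct comparison with quiver data on $(\CC,\{0\})$ is given in \cite[\S4.3]{DKS}, through a
sketched sequence of Kan extensions. Milnor sheaves descend from MacPherson's Fary sheaves \cite{Mac}.

Crosses are a form of the one-dimensional diagrams of Kapranov and Schechtman \cite{KS1}, and our
proof of (2) is their Cousin complex argument; see also \cite{KS2}. Cutting along a real subset goes
back to Galligo, Granger and Maisonobe \cite{GGM}, and other classical gluing descriptions are in
\cite{Bei,MV}. Recently, Dyckerhoff, Heine, Schneider and Tolmachov \cite{DHST} derived such
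descriptions from lax descent, and Dyckerhoff, Heine and Schneider \cite{DHS} extended the local
relation between perverse sheaves and paracyclic objects to symmetric products of $\CC$. Both works
are $\infty$-categorical and, as far as we know, neither treats the Milnor category of a surface. Our
contribution is the reduction of the theorem to (1), and the proof of (1).

\section{Perverse sheaves on stratified surfaces}

\subsection{Conventions}

Throughout, $\A$ is a Grothendieck abelian category, $I=[0,1]$, and $\DD\subset\CC$ is the closed unit
disk. A {\em stratified surface} $(X,N)$ is a second countable topological surface $X$ with a finite
set $N$ of interior points, called {\em special}. It may have boundary, and need not be compact or
orientable. Write $j:X\setminus N\to X$ and $i_x:\{x\}\to X$ for the inclusions. Let $D(X,N;\A)$
consist of those objects of the derived category of $\A$-valued sheaves on $X$ whose cohomology sheaves
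are locally constant on $X\setminus N$.

\begin{defi}\label{def:perverse}
The category $\PS(X,N;\A)$ of {\em perverse sheaves} consists of the $F\in D(X,N;\A)$ such that
\begin{enumerate}
\item $j^*F\simeq L[1]$ for a local system $L$;
\item for each $x\in N$, the cohomology of $F_x=i_x^*F$ lies in degrees $\le0$, and that of $i_x^!F$
in degrees $\ge0$.
\end{enumerate}
\end{defi}

Given (a), the triangle $i_x^!F\to F_x\to (Rj_*L)_x[1]$ shows that (b) at $x$ is equivalent to:
\begin{equation}\label{eq:stalk}
F_x\text{ lies in degrees $-1,0$, and } H^{-1}(F_x)\to L_y \text{ is injective for $y\ne x$ near $x$.}
\end{equation}

\subsection{Milnor disks and purity}

\begin{defi}
A {\em Milnor disk} $(A,A')$ consists of a closed disk $A\subset X$ with $|A\cap N|\le1$ and a nonempty
finite union $A'\subset\partial A$ of disjoint closed arcs. The components of $A'$ are its {\em arcs},
and those of $\partial A\setminus A'$ are its {\em gaps}. It is {\em regular} if $A\cap N=\emptyset$.
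\end{defi}

\begin{prop}[Purity]\label{prop:purity}
An object $F\in D(X,N;\A)$ is perverse if and only if $\RG(A,A';F)$ lies in degree $0$ for all Milnor
disks $(A,A')$.
\end{prop}

\begin{proof}
Choose an arc $J$ of $A'$ containing $A'\cap N$, and consider the triangle
\[
\RG(A,A';F)\longrightarrow\RG(A,J;F)\longrightarrow\RG(A'\setminus J;F).
\]
If $A\cap N\subset J$, the middle term vanishes by Lemma \ref{lem:vanish}(b). So the value on a regular
disk with two arcs is $F_y[-1]$, $y\in A$, and purity for these disks is condition (a) of Definition
\ref{def:perverse}. Assume (a). The third term now lies in degree $-1$, so purity for all disks is
equivalent to purity for the disks $(A,J)$ with a special point $x\in A\setminus J$. For these,
$\RG(A;F)=F_x$ by the same lemma, and $\RG(A,J;F)$ is the fiber of $F_x\to L_y[1]$. It lies in degree
$0$ exactly when \eqref{eq:stalk} holds.
\end{proof}

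\section{The Milnor category}

\subsection{Moves of Milnor disks}\label{sec:moves}

A {\em pant cobordism} is a compact subsurface $P\subset I\times S^1$ whose end slices
$P_0,P_1\subset S^1$ are finite unions of disjoint closed arcs, and such that $P_1\subset P$ is a
homotopy equivalence. Each component of $P$ is then a disk containing one arc of $P_1$, so
\begin{equation}\label{eq:Z}
Z=P\cup(\{1\}\times\DD)\quad\text{is a closed disk in the sphere }\partial(I\times\DD).
\end{equation}

\begin{defi}[{\cite[\S\S2.2--2.3]{DKS}}]
A {\em move} from $(A_0,A_0')$ to $(A_1,A_1')$ is a pant cobordism $P$ together with an isotopy of
embeddings $H_t:\DD\to X$ such that $H_k(\DD,P_k)=(A_k,A_k')$ for $k=0,1$ and $|H_t(\DD)\cap N|\le1$
for all $t$. Its {\em track} is $H^{-1}(N)\subset I\times\DD$. The move is {\em directed} if, for
$x\in N$, each of the conditions $x\in H_t(\DD)$ and $x\in H_t(P_t)$ remains true once it holds.

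The {\em directed Milnor category} $\Md(X,N)$ has Milnor disks as objects. Its morphisms are directed
moves, up to reparametrization of $\DD$ and {\em deformation}, that is, continuous variation through
directed moves with the same source and target, $P$ varying by an isotopy. Composition is
concatenation. A {\em weak equivalence} is an isomorphism, or the class of a move whose track lies in
$P$ and for which $P_0\subset P$ is a homotopy equivalence.
\end{defi}

The track of a directed move is either empty, in which case we call the move {\em trackless}, or the
graph of a path $[t_0,1]\to\DD$. A cobordism or a track is {\em stationary} if it does not depend on
$t$. A move for which both are stationary is invertible. We freely add pauses at the ends of a move,
and change the speeds of $H$ and $P$ independently as long as the move stays directed. Pushing $X$
inwards along a collar of $\partial X$ shows that we obtain an equivalent category by confining
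everything to the interior of $X$, and we do so.

\paragraph{Moves of arcs.}
An inclusion $S\subset S'$ of unions of arcs in $\partial A$ gives a morphism $\iota:(A,S)\to(A,S')$,
in which the disk stays fixed and $P_t$ increases from $S$ to $S'$. Suppose that
$\partial A\cap N=\emptyset$. The classification (T3) of pant cobordisms has two consequences.
\begin{itemize}
\item The $\iota$ are compatible with composition, and $\iota$ is invertible if it is bijective on arcs.
\item Every move with $H_t(\DD)=A$ for all $t$ is a composite of morphisms $\iota$ and inverses of
invertible ones.
\end{itemize}
For the second, transfer the motion from $H$ to $P$. The monotone map attached to $P$ can be realized
by sliding the arcs of $P_0$ into the prescribed arcs of $P_1$ and then applying $\iota$. A sliding is
a zigzag of inclusions which are bijective on arcs. We call these morphisms {\em moves of arcs}. By a
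change of speeds, a trackless morphism is an isotopy with stationary cobordism followed by a move of
arcs.

\subsection{Generators and three relations}

Fix disjoint neighborhoods $U_x$ of the special points and identifications $(U_x,x)=(\CC,0)$. We work
in one of them and omit $x$ from the notation. For $z\in\CC$ and a union of arcs $S\subset S^1$ put
\[
m(z,S)=(\DD-z,\,S-z).
\]
Thus $z$ is the position of the special point as seen from the disk. For a path $z=(z_t)$, let $[z,P]$
be the move with $H_t(v)=v-z_t$. Its track consists of the points $(t,z_t)$ with $|z_t|\le1$. The next
lemma allows us to move the point instead of the disk.

\begin{lem}\label{lem:straight}
Let $(H,P)$ be a directed move to $m(z_1,S)$, $|z_1|\le1$, parametrized so that $H_1(v)=v-z_1$. Then its
class is $[z,P]\circ u$, where $[z,P]$ has the same track as $(H,P)$, and $u$ is an isomorphism with
stationary cobordism and stationary (possibly empty) track.
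\end{lem}

\begin{proof}
The move meets no special point other than $x$. By (T1), $H_t=\varphi_tH_1$ for an ambient isotopy
$\varphi_t$ of the complement of the other special points, with $\varphi_1=\id$. Let the track start at
time $t_0$. If $t_0=0$, put $t'=0$. Otherwise take $t'<t_0$ so close to $t_0$ that
$\varphi_t^{-1}(x)\in U_x$ for all $t\ge t'$. For these $t$, put $z_t=z_1+\varphi_t^{-1}(0)$ and
$K_t(v)=\varphi_t(v+z_t-z_1)$. Then
\begin{equation}\label{eq:K}
H_t(v)=K_t(v-z_t),\qquad K_t(0)=0,
\end{equation}
and $K_1=\id$. Put $z_t=z_{t'}$ for $t\le t'$, and add an initial pause to the move.

For $s\in[t',1]$, replace $H_t(v)$ by $K_{\max(s,t)}(v-z_t)$ after time $t'$, and insert the path of
embeddings $K_q(v-z_{t'})$, $t'\le q\le s$, just before that time. Neither $P$ nor the track changes,
so this is a deformation. For $s=1$ the isotopy is $v-z_t$ from time $t'$ on. Before that time the
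track is empty or stationary. This earlier part of the isotopy can therefore be completed during the
initial pause, and it gives $u$.
\end{proof}

We will deform directed moves $[z,P]$ in two ways, each time by linear interpolation of paths.
\begin{description}
\item[Pushing in.] If the track starts outside $P$, at time $t_0$, we may replace $z|_{[t_0,1]}$ by any
path with the same ends which otherwise lies in the open disk.
\item[Pushing out.] If $|z_0|>1$, $|z_{t_1}|=1$ and $|z_t|\ge1$ on $[0,t_1]$, we may multiply
$z|_{[0,t_1]}$ by any continuous function which is $1$ at the ends and $>1$ in between. If $z$ pauses
just before $t_1$, we can thus make it arrive radially from $2z_{t_1}$.
\end{description}
As soon as either deformation has begun, the path avoids $S^1$ in the interior of the interval
concerned. Hence all intermediate moves are directed.

For $\zeta\in S^1$, radial paths with stationary cobordism define morphisms
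\begin{align*}
\alpha_\zeta&:m(2\zeta,S)\to m(0,S) &&\text{for }\zeta\notin S,\\
\beta_\zeta&:m(0,S)\to m(\zeta,S),\qquad \omega_\zeta:m(2\zeta,S)\to m(\zeta,S)&&\text{for }\zeta\in S.
\end{align*}
The last one is a weak equivalence.

\begin{lem}[Relations]\label{lem:rel}\leavevmode
\begin{enumerate}
\item For $S\subset S'$, the morphism $\iota$ commutes with $\alpha_\zeta$ if $\zeta\notin S'$, and with
$\beta_\zeta$ if $\zeta\in S$.
\item Let $[z,I\times S]$ be directed, with $|z_0|>1$ and $z_1=0$, and suppose that its track starts in
the gap containing $\zeta$. Then it equals $\alpha_\zeta u$ for a trackless isomorphism $u$.
\item Let $\sigma$ be a path in $S^1$ from $\zeta'\notin S$ to $\zeta\in S$ which stays in $S$ once it
gets there. Then $\beta_\zeta\alpha_{\zeta'}=\omega_\zeta u_\sigma$, where $u_\sigma=[2\sigma,I\times S]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) is a change of speeds. In (b), any two directed continuations of $z$ from its entry point to $0$
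agree after pushing in. So we may let $z$ follow the gap to $\zeta$, pause, and go radially to $0$. Now
push out the part before the last radius. For (c), take the path which goes radially from $2\zeta'$ to
$\zeta'$, follows $\sigma$, and pauses. Pushing in gives $\beta_\zeta\alpha_{\zeta'}$, and pushing out
gives $\omega_\zeta u_\sigma$.
\end{proof}

We call the disks $m(0,S)$ {\em central}, and the disks $m(\zeta,S)$ with $\zeta\in S$ {\em peripheral}.

\begin{prop}[Generators]\label{prop:gen}
Every Milnor disk is isomorphic to a regular, central or peripheral one. A morphism between such disks
whose source is not peripheral is a composite of trackless morphisms, moves of arcs of central disks,
and morphisms $\alpha_\zeta,\beta_\zeta,\omega_\zeta$.
\end{prop}

\begin{proof}
By (T1), a Milnor disk containing $x$ is the image of some $m(z,S)$, $|z|\le1$, under an embedding
$(2\DD,0)\to(X,x)$ which avoids the other special points. By (T2), this embedding is isotopic through
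such embeddings to an orthogonal map of $U_x$. So we may assume that the disk is $m(z,S)$. If
$z\notin S$, moving $z$ radially to $0$ is an isomorphism. This proves the first claim.

A morphism with regular target is trackless. Write any other morphism as $[z,P]\circ u$ by Lemma
\ref{lem:straight}. If the source is regular, $u$ is trackless. If it is central, we first arrange that
$H_0(0)=x$, so that $z_0=0$. Then $u$ is a path of embeddings fixing $0$ whose ends have image $\DD$.
By (T2) it deforms into the homeomorphisms of $\DD$, so it is a move of arcs. It remains to decompose
$[z,P]$, to which we add pauses at both ends.

If the track starts in $P$, it lies in $P$, and pushing out gives a trackless morphism followed by
$\omega_{z_1}$. Otherwise we may push in. If $z_1\in S^1$, we let $z$ run radially from $0$ to $z_1$
during the final pause, which splits off $\beta_{z_1}$. So assume that $z_1=0$. If also $z_0=0$, we can
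make $z$ constant and obtain a move of arcs.

Finally let $|z_0|>1$ and $z_1=0$. After pushing in, the only condition linking $z$ to $P$ is that the
first point of the track avoid $P$. By reparametrizing $z$ and rotating it about $0$, keeping its ends
fixed, we can drag this point along any path in $((0,1)\times S^1)\setminus P$. Every component of this
set comes arbitrarily close to $t=0$, because the complement of the disk \eqref{eq:Z} in the sphere is
connected. So we can make $z$ enter $\DD$ during the initial pause of $P$ and, pushing in again, reach
$0$ during that pause. By Lemma \ref{lem:rel}(b), the result is a trackless morphism, followed by some
$\alpha_\zeta$, followed by a move of arcs.
\end{proof}

\subsection{Relative cohomology as a functor}

\begin{lem}\label{lem:cyl}
Let $(H,P)$ be a move whose track $\tau$ is empty, or is connected and meets the disk $Z$ of \eqref{eq:Z}
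in a nonempty connected set. Then $\RG(I\times\DD,Z;H^*F)=0$ for all $F\in D(X,N;\A)$. Equivalently,
the restriction $\rho_1$ in
\[
\RG(A_0,A_0';F)\xleftarrow{\ \rho_0\ }\RG(I\times\DD,P;H^*F)\xrightarrow{\ \rho_1\ }\RG(A_1,A_1';F)
\]
is an isomorphism.
\end{lem}

\begin{proof}
If $\tau$ is empty, $H^*F$ has constant cohomology sheaves, and both $I\times\DD$ and $Z$ are
contractible. Otherwise $\tau$ is the graph of a path $z$ on an interval. Let $\bar t$ denote the point
of this interval nearest to $t$. The linear homotopy from $(t,v)$ to $(\bar t,z_{\bar t})$ satisfies the
hypothesis of Lemma \ref{lem:vanish}(a), so $I\times\DD$ and $\tau$ have the same cohomology with
coefficients in $H^*F$. By Lemma \ref{lem:vanish}(b), so do $Z$ and $\tau\cap Z$. Finally, $H$ is
constant on $\tau$, and both $\tau$ and $\tau\cap Z$ are contractible.
\end{proof}

\begin{prop}\label{prop:functor}
For $F\in D(X,N;\A)$, the maps $\rho_0\rho_1^{-1}$ make $\RG(-;F)$ a functor on $\Md(X,N)^\op$, naturally
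in $F$. If a move maps $(I\times\DD,P)$ into a pair $(Y,Y')$ of subspaces of $X$, the induced map
commutes with the restrictions from $\RG(Y,Y';F)$.
\end{prop}

\begin{proof}
Lemma \ref{lem:cyl} applies to directed moves. Restricting from a concatenated cylinder to its two
halves shows compatibility with composition. Given a deformation $(H^s,P^s)$, consider the cohomology of
$I\times I\times\DD$ relative to $\bigcup_s\{s\}\times P^s$. Its restriction to the face $t=1$ is an
isomorphism, by Lemmas \ref{lem:cyl} and \ref{lem:fiber}. The maps $H^s_k$ identify the face $t=k$ with
$I\times(A_k,A_k')$. We thus obtain a single map $\RG(A_1,A_1';F)\to\RG(A_0,A_0';F)$ which agrees with
the map of $(H^s,P^s)$ for every $s$. For the last claim, both restrictions factor through pullback to
the cylinder.
\end{proof}

\section{Milnor sheaves}

\subsection{From perverse sheaves to Milnor sheaves}

A {\em collared cut} of $(A,A')$ is a properly embedded arc in $A$ with a closed collar $C$, swept out
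by such arcs, such that $C$ avoids the endpoints of $A'$ and the two sides of $C$ avoid $N$. Adding $C$
to each of the two pieces gives $A_1,A_2$ with $A_1\cup A_2=A$ and $A_1\cap A_2=C$. We consider the cuts
for which all corners of
\begin{equation}\label{eq:cut}
\begin{tikzcd}
(C,C\cap A')\ar{r}\ar{d} & (A_1,A_1\cap A')\ar{d}\\
(A_2,A_2\cap A')\ar{r} & (A,A')
\end{tikzcd}
\end{equation}
are Milnor disks. Each arrow lets the smaller disk grow until it fills the larger one, keeping its arcs
fixed, and then applies $\iota$. Our arguments apply to any choice of these expansions.

\begin{defi}[{\cite[\S3.1]{DKS}}]
The category $\Mil(X,N;\A)$ of {\em Milnor sheaves} consists of the functors $G:\Md(X,N)^\op\to\A$ which
\begin{enumerate}
\item invert weak equivalences,
\item vanish on the disks $(A,J)$ with a single arc $J$ and $A\cap N\subset J$,
\item send the squares \eqref{eq:cut} to Cartesian squares.
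\end{enumerate}
We write $f^*=G(f)$ and $G(z,S)=G(m(z,S))$.
\end{defi}

For perverse $F$, the functor $hF=H^0(-;F)$ is a Milnor sheaf. Indeed, (a) is Lemma \ref{lem:cyl} for the
time-reversed move, and (b) is Lemma \ref{lem:vanish}(b). By Proposition \ref{prop:functor}, the arrows
of \eqref{eq:cut} induce the usual restriction maps. By purity, the Mayer--Vietoris triangle for
$A=A_1\cup A_2$ is a short exact sequence, which gives (c).

\begin{thm}\label{thm:main}
For every stratified surface $(X,N)$ and every Grothendieck abelian category $\A$, the functor
$F\mapsto\RG(-;F)$ restricts to an equivalence
\[
h:\PS(X,N;\A)\xrightarrow{\ \simeq\ }\Mil(X,N;\A).
\]
\end{thm}

The proof is completed in \S\ref{sec:proof}. In the rest of this section, $G$ is a Milnor sheaf.

\subsection{Splittings and the local system}

The next lemma is the only use we make of descent for $G$.

\begin{lem}\label{lem:split}
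Let $J$ be an arc of $S$ and $\zeta\notin S$ a point of the circle. Removing $J$ and $\zeta$ leaves two
intervals. Let $S_1,S_2\subset S$ consist of $J$ and the arcs in the first, respectively second,
interval. The following maps are isomorphisms:
\begin{enumerate}
\item $(\iota^*,\iota^*):G(A,S)\to G(A,S_1)\oplus G(A,S_2)$, for $(A,S)$ regular;
\item $(\iota^*,\alpha_\zeta^*):G(0,S)\to G(0,J)\oplus G(2\zeta,S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Cut from an interior point of $J$ to $\zeta$, with a thin collar avoiding $N$. The collar is a regular
disk with one arc, so the value of $G$ on the disk is the sum of its values on the two pieces. In case
(a) both expansions are isomorphisms, and we are done.

In case (b), choose the cut so that the special point lies in the first piece. The first expansion is
again an isomorphism. In the second, the special point enters through the gap containing $\zeta$, since
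the rest of the boundary stays on $S^1$. By Lemmas \ref{lem:straight} and \ref{lem:rel}(b), this
expansion is an isomorphism followed by $\alpha_\zeta$. Using Lemma \ref{lem:rel}(a), we get
$G(0,S)\cong G(0,S_1)\oplus G(2\zeta,S_2)$. The same argument for $S_1$, with the special point in the
other piece, gives $G(0,S_1)\cong G(0,J)\oplus G(2\zeta,S_1)$. Now apply (a) to $m(2\zeta,S)$.
\end{proof}

By induction, (a) gives, for a regular disk with arcs $J_1,\dots,J_n$ in cyclic order,
\begin{equation}\label{eq:segal}
G(A,S)\cong\bigoplus_{k=1}^{n-1}G(A,J_k\cup J_{k+1}).
\end{equation}

\begin{prop}\label{prop:local}
There is a local system $L$ on $X\setminus N$ with isomorphisms
\[
G(A,S)\cong L(A)^{\pi_0(S)}/L(A)
\]
for regular disks, natural for trackless morphisms. The construction is functorial in $G$. For $G=hF$ it
gives $L=j^*F[-1]$ and the isomorphisms induced by the coboundary map.
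\end{prop}

\begin{proof}
{\bf Step 1: one disk.} Identify $\partial A$ with $\RR/\ZZ$. For $a<b<a+1$, let $V_{ab}$ be the value of
$G$ on two small arcs around $a$ and $b$. Shrinking arcs induces isomorphisms, so the $V_{ab}$ form a
local system on a convex set, and we identify them all with one object $V$. The equality
$V_{ab}=V_{b,a+1}$ becomes an automorphism $\rho$ of $V$. If $a,b$ are interior points of $S$, we have a
restriction map $p_{ab}:G(A,S)\to V$, and $p_{b,a+1}=\rho\,p_{ab}$. This map does not change when $a,b$
move inside $S$. It is zero if they lie in the same arc, since it then factors through a disk with one
arc. We claim that
\begin{equation}\label{eq:cocycle}
p_{ac}=p_{ab}+p_{bc}\qquad\text{for }a<b<c<a+1.
\end{equation}
We may assume that $S$ consists of three small arcs, so that $(p_{ab},p_{bc}):G(A,S)\cong V\oplus V$. Let
$S'$ be obtained by filling in $[b,c]$. On $G(A,S')$, the map $p_{ab}=p_{ac}$ is invertible and
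$p_{bc}=0$. So the image of $G(A,S')$ is the first summand, and \eqref{eq:cocycle} holds there. Filling
in $[a,b]$ treats the second summand.

Applying \eqref{eq:cocycle} to $(b,c,a+1)$ and then to $(a,b,c)$ gives
\[
\rho\,p_{ab}=p_{bc}+\rho\,p_{ac}=p_{bc}+\rho\,p_{ab}+\rho\,p_{bc},
\]
so $\rho=-1$. Hence the local system $(V_{ab})$ on the space of ordered pairs of distinct points of
$\partial A$ has monodromy $\rho^2=1$. Let $L(A)\cong V$ be its object of global sections; it involves no
coordinate or orientation. The $p_{ab}$ form an antisymmetric cocycle on the set of arcs, that is, a map
$G(A,S)\to L(A)^{\pi_0(S)}/L(A)$. This map is natural for all $\iota$, and it is invertible by
\eqref{eq:segal}.

{\bf Step 2: transport.} An isotopy from $A$ to $B$ in $X\setminus N$, taken with stationary cobordisms,
commutes with the $\iota$. It therefore induces an isomorphism $L(B)\to L(A)$ which is invariant under
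deformation. If all disks of the isotopy equal $A$, it just slides arcs, and the isomorphism is the
identity by the definition of $L(A)$. By (T2), isotopies from $A$ to $B$, modulo deformation and modulo
isotopies of this last kind, correspond to homotopy classes of paths from $A$ to $B$. So the $L(A)$ form
a local system. Naturality follows because trackless morphisms are generated by such isotopies and moves
of arcs.

For $G=hF$, the long exact sequences of the disk and of the cylinder give
$G(A,S)=H^{-1}(S;F)/H^{-1}(A;F)$, naturally for trackless morphisms. This proves the last claim.
\end{proof}

\subsection{Milnor sheaves and crosses}

\begin{defi}
Let $L$ be a local system on $X\setminus N$. A {\em cross} on $L$ at $x\in N$ is an object $E\in\A$ with
morphisms
\[
\delta_\pm:L_{\pm2\ii}\to E,\qquad\gamma_\pm:E\to L_{\pm2},
\]
such that each of the four composites $\gamma\delta$ is parallel transport along the corresponding
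quarter circle in $U_x=\CC$. Let $\Cr(X,N;\A)$ be the category of local systems with a cross at every
special point.
\end{defi}

Let $J_\pm\subset S^1$ be small arcs around $\pm\ii$, and $S_0=J_+\cup J_-$. Let $L$ be the local system
of $G$. For $|z|>1$, we identify $G(z,S_0)$ with $L(\DD-z)=L_{-z}$ by $(v_+,v_-)\mapsto v_+-v_-$. Put
\[
E=G(0,S_0),\qquad\gamma_\pm=\alpha_{\mp1}^*,\qquad\delta_\pm=\beta_{\mp\ii}^*\,(\omega_{\mp\ii}^*)^{-1}.
\]
By Lemma \ref{lem:rel}(c), this is a cross. We obtain a functor $r:\Mil(X,N;\A)\to\Cr(X,N;\A)$.

We need one formula. Let $\zeta$ lie in the arc $J$ of $S$, and let $\zeta'$ and $\sigma$ be as in Lemma
\ref{lem:rel}(c). In the splitting $G(0,S)\cong G(0,J)\oplus G(2\zeta',S)$ we have
\begin{equation}\label{eq:beta}
\beta_\zeta^*=(0,\ u_\sigma^*\omega_\zeta^*),
\end{equation}
and the second component is invertible. Indeed, the first component factors through $G(\zeta,J)=0$ by
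Lemma \ref{lem:rel}(a), and the second is given by Lemma \ref{lem:rel}(c).

\begin{prop}\label{prop:ff}
The functor $r$ is fully faithful.
\end{prop}

\begin{proof}
A morphism $rG\to rG'$ consists of $\ell:L\to L'$ and, at each special point, a compatible
$\varepsilon:E\to E'$. We construct a morphism $\theta:G\to G'$ inducing it. Each component of $\theta$
will be forced, which also proves uniqueness.

{\bf Step 1: regular disks.} By Proposition \ref{prop:local}, $\ell$ defines $\theta$ on regular disks,
naturally for trackless morphisms.

{\bf Step 2: central disks with one arc.} The objects $G(0,J)$, for single arcs $J$, form a local system
on $S^1$. Let $B_\pm$ be the arc obtained from $S_0$ by filling in the gap containing $\pm1$. The
restriction maps give identifications
\[
G(0,J_\mp)=\operatorname{coker}\delta_\pm,\qquad G(0,B_\pm)=\ker\gamma_\pm.
\]
The first follows from \eqref{eq:beta}. For the second, the map $G(0,B_\pm)\to E\cong G(0,J_+)\oplus L_{\pm2}$
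has invertible first component, and its second component factors through $G(\mp2,B_\pm)=0$. So
$\varepsilon$ induces maps on the four arcs $J_\pm,B_\pm$, compatible with the inclusions among them.
Since $B_+\cup B_-=S^1$ and $B_+\cap B_-=J_+\sqcup J_-$, these glue to a morphism of local systems
$\theta_J:G(0,J)\to G'(0,J)$.

{\bf Step 3: all central disks.} Given an arc $J$ of $S$ and $\zeta\notin S$, Lemma \ref{lem:split}(b)
provides a unique map
\[
\theta(S,J,\zeta):G(0,S)\to G'(0,S)
\]
compatible with $\theta_J$ under $\iota^*$ and with Step 1 under $\alpha_\zeta^*$. By Lemma
\ref{lem:rel}(b), it depends on $\zeta$ only through its gap. By Lemma \ref{lem:rel}(a), restriction maps
are diagonal in these splittings. So if $T\subset S$ and $J_T$ is an arc of $T$ inside $J$, then
\begin{equation}\label{eq:diag}
\iota^*\circ\theta(S,J,\zeta)=\theta(T,J_T,\zeta)\circ\iota^*.
\end{equation}

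We claim that $\theta(S,J,\zeta)$ depends only on $S$. For one arc this is clear. For $S=S_0$ all four
choices give $\varepsilon$. Any $S$ with two arcs is joined to $S_0$ by a zigzag of invertible inclusions,
so the claim holds for it by \eqref{eq:diag}. In general, let $J'$ be another arc of $S$. The map
$\theta(S,J,\zeta)$ is compatible with restriction to $J\cup J'$, hence with restriction to $J'$, and so
equals $\theta(S,J',\zeta)$. It is therefore compatible with restriction to every pair of arcs of $S$.
These restrictions are jointly injective by Lemma \ref{lem:split}(b) and \eqref{eq:segal}, so the map
does not depend on $\zeta$ either.

This defines $\theta$ on central disks. It is natural for every $\alpha_\zeta$ by construction, and for
moves of arcs by \eqref{eq:diag}.

{\bf Step 4: peripheral disks.} Define $\theta$ on $m(\zeta,S)$ by naturality for $\omega_\zeta$. It is
then natural for $\beta_\zeta$ by \eqref{eq:beta}. By Proposition \ref{prop:gen}, it is natural for all
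morphisms between regular, central and peripheral disks whose source is not peripheral. If $f$ has
peripheral source, $\theta$ is natural for $f\omega_\zeta$ and for $\omega_\zeta$, hence for $f$, since
$\omega_\zeta^*$ is invertible. As every Milnor disk is isomorphic to one of these three kinds, $\theta$
extends uniquely to $\Md(X,N)$.
\end{proof}

\section{Perverse sheaves on $(\CC,\{0\})$ and the main theorem}

\subsection{Crosses as two-term complexes}

\begin{prop}\label{prop:cousin}
The functor $rh:\PS(\CC,\{0\};\A)\to\Cr(\CC,\{0\};\A)$ is an equivalence.
\end{prop}

\begin{proof}
{\bf Step 1: crosses.} Let $k:\CC\setminus\RR\to\CC$ be the inclusion and $L$ a local system on
$\CC\setminus\{0\}$. The sheaf $\Lc=k_*k^*L=Rk_*k^*L$ is the sum of the constant sheaves with values
$L_{\pm2\ii}$ on the two closed half-planes. Away from $0$ there is an exact sequence
\begin{equation}\label{eq:jump}
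0\longrightarrow L\longrightarrow\Lc\longrightarrow L|_{\RR\setminus\{0\}}\longrightarrow0,
\end{equation}
whose second map is the jump $(v_+,v_-)\mapsto v_+-v_-$. To give $E$ and $\gamma_\pm$ is to extend
$L|_{\RR\setminus\{0\}}$ to a sheaf $\Ec$ on $\RR$. To complete them to a cross is to extend the jump to a
morphism of sheaves $d:\Lc\to\Ec$, with stalk $(\delta_+,-\delta_-)$ at $0$. So crosses are the same as
triples $(L,\Ec,d)$.

{\bf Step 2: the functor.} For perverse $F$ with $j^*F=L[1]$, take the localization triangle
\begin{equation}\label{eq:triangle}
\Lc\xrightarrow{\ d\ }\Ec\longrightarrow F\longrightarrow\Lc[1]=Rk_*k^*F,
\end{equation}
where $\Ec$ is the complex of sheaves of sections of $F$ with support in $\RR$. Away from $0$ it is the
triangle of \eqref{eq:jump}. At $0$ we have
\[
\Ec_0=\RG(\CC,\CC\setminus\RR;F)=\RG(\DD,S_0;F),
\]
all three being the fiber of $F_0\to(L_{2\ii}\oplus L_{-2\ii})[1]$. By purity $\Ec$ is a sheaf, so
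$(L,\Ec,d)$ is a cross, functorial in $F$.

This cross is $rhF$. The maps $\gamma_\pm$ agree by the last claim of Proposition \ref{prop:functor},
because horizontal translation keeps $S_0$ off the real axis. The two versions of $\delta_\pm$ have the
same composite with $\gamma_+$. Both vanish after restriction to $H^0(\DD,J_\mp;F)$: one by
\eqref{eq:beta}, the other because it is, up to sign, the coboundary from $J_\pm$. So they agree by Lemma
\ref{lem:split}(b).

{\bf Step 3: equivalence.} Given a cross, let $F$ be the complex $\Lc\to\Ec$ in degrees $-1,0$. By
\eqref{eq:jump}, $j^*F=L[1]$. Since $\ker d\subset\Lc$ has no sections supported at $0$, condition
\eqref{eq:stalk} holds and $F$ is perverse. Its defining triangle is its localization triangle, as $\Ec$
is supported on $\RR$ and $\Lc=Rk_*k^*\Lc$. So $rh$ is essentially surjective.

A morphism of crosses extends to a morphism of the triangles \eqref{eq:triangle}. A morphism of
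localization triangles is the one induced by its component $F\to F'$, so $rh$ is full. Finally, suppose
that $f:F\to F'$ induces zero on crosses. It vanishes on $\Ec$, so it factors through some
$g:\Lc[1]\to F'$. The composite of $g$ with $F'\to\Lc'[1]$ vanishes off $\RR$, hence everywhere by
adjunction. So $g$ lifts to $\operatorname{Hom}(\Lc[1],\Ec')=0$, and $f=0$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cover $X$ by $X\setminus N$ and $\bigsqcup_xU_x$. Perverse sheaves glue along this cover, a special case
of the stack property \cite{BBD}. Objects are glued by the usual Mayer--Vietoris cone. Morphisms glue
uniquely by the Mayer--Vietoris sequence for $\operatorname{Hom}$, since $\operatorname{Ext}^{-1}$ between
local systems on the overlap vanishes. The category $\Cr(X,N;\A)$ is glued in the same way by
definition. So Proposition \ref{prop:cousin} implies that $rh$ is an equivalence for $(X,N)$.

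In particular $r$ is essentially surjective. By Proposition \ref{prop:ff} it is an equivalence, and
therefore so is $h$.
\end{proof}

\begin{rem}
Let $\mathcal B\subset\A$ be a full abelian subcategory closed under kernels, cokernels and extensions.
The triangles in the proof of Proposition \ref{prop:purity} show that $hF$ takes values in $\mathcal B$
if and only if all $H^n(F_y)$ lie in $\mathcal B$. So the theorem also covers finite-dimensional vector
spaces, and any small abelian category $\mathcal B\subset\operatorname{Ind}(\mathcal B)$.
\end{rem}

\subsection{The undirected Milnor category}

In $M(X,N)$ a special point may also leave the disk, provided that it does so through an arc. We read
the definition as it is used in \cite[\S\S2.2--2.3]{DKS}: a move has finitely many entries and exits, and
it can be cut into moves at times separating them. Formally, call a move an {\em exit} if its track
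\begin{itemize}
\item is connected, stays in $P$ once it gets there, and ends in $P$ before time $1$;
\item starts at time $0$ or lies entirely in $P$.
\end{itemize}
Morphisms of $M(X,N)$ are finite concatenations of directed moves and exits, up to reparametrization and
deformation through such concatenations. A Milnor sheaf on $M(X,N)$ is a presheaf whose restriction to
$\Md(X,N)$ is a Milnor sheaf.

\begin{cor}\label{cor:undirected}
Relative cohomology identifies $\PS(X,N;\A)$ with the category of Milnor sheaves on $M(X,N)$.
\end{cor}

\begin{proof}
Lemma \ref{lem:cyl} applies to exits. Its conclusion says that $([0,1)\times\DD)\setminus P$ has no
cohomology with compact supports, so it passes to concatenations. The proof of Proposition
\ref{prop:functor} thus extends $hF$ to $M(X,N)$. Restriction of Milnor sheaves to $\Md(X,N)$ is therefore
essentially surjective, and it is clearly faithful. For fullness it suffices to write each exit as a
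composite of directed morphisms and their inverses. Note that a weak equivalence with stationary
cobordism has its time reverse as inverse in $M(X,N)$.

Add pauses at both ends of the exit. By (T1), it has the form \eqref{eq:K} near the time interval of its
track, and we vary $z$ keeping $K$ fixed. If the track lies in $P$, pushing $z$ outwards removes the
track, except for its point at time $0$, if there is one. We get a trackless move, possibly preceded by a
reversed weak equivalence.

Otherwise the track starts at time $0$ outside $P$. Shortly after it ends, halt the disk until $P$ has
become stationary, so that \eqref{eq:K} holds up to that time. Push the track into the open disk apart
from its ends. As in Proposition \ref{prop:gen}, drag its endpoint inside $P$ into the final stationary
part; every component of $P$ reaches it. We get a directed move followed by a reversed weak equivalence.
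\end{proof}

\appendix

\section{Topological preliminaries}

\subsection{Disks and arcs in surfaces}

We use three classical facts. Let $Y$ be a surface without boundary.
\begin{enumerate}[label=(T\arabic*)]
\item Every embedding $\DD\to Y$ extends to an embedding of $\CC$ (Schoenflies). Every isotopy of
embeddings $H_t:\DD\to Y$ has the form $\varphi_tH_1$ for an ambient isotopy $\varphi_t$ with
$\varphi_1=\id$ \cite[Theorem 1.1]{Yag}.

\item Evaluation at the center, $\operatorname{Emb}(\DD,Y)\to Y$, is a fiber bundle. For each embedding
$e$, the map $g\mapsto eg$ is a weak homotopy equivalence from $\operatorname{Homeo}(\DD,0)\simeq O(2)$ to
the fiber through $e$. Shrinking disks reduces this to $Y=\CC$, where it is Kneser's theorem
$\operatorname{Homeo}(\CC,0)\simeq O(2)$ \cite{Kne}, combined with \cite[Corollary 1.1]{Yag} and the
Alexander trick.

\item Let tildes denote preimages in $I\times\RR$. Up to isotopy fixing its ends, a pant cobordism $P$ is
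determined by the monotone $\ZZ$-equivariant map
\[
\pi_0(\widetilde P_0)\longrightarrow\pi_0(\widetilde P)=\pi_0(\widetilde P_1),
\]
and concatenation corresponds to composition. Indeed, the components of $P$ are disks, so this map
determines the homotopy classes of the arcs which form the frontier of $P$. Homotopic systems of disjoint
proper arcs in a surface are isotopic \cite{Eps}. This is the usual geometric model of the paracyclic
category.
\end{enumerate}

\subsection{Two vanishing lemmas}

We use the usual formalism of sheaf cohomology \cite{KaS}: localization and Mayer--Vietoris triangles,
homotopy invariance, and the equality $\RG(Y,T;F)=\RG_c(Y\setminus T;F)$ for a compact pair. Below,
$T\subset Y$ are compact subsets of a Euclidean space. By finiteness of cohomological dimension, it
suffices to prove each vanishing statement for a single sheaf.

\begin{lem}\label{lem:vanish}
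Suppose that $F$ has locally constant cohomology sheaves on $W=Y\setminus T$. Then $\RG(Y,T;F)=0$ in each
of the following cases:
\begin{enumerate}
\item there is a strong deformation retraction $R_s$ of $Y$ onto $T$ with $R_s(W)\subset W$ for $s<1$;
\item $Y$ is a closed disk, and $T$ is a point or an arc.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be a local system on $W$. In (a), the map $R:[0,1)\times W\to W$ is proper, and
$R^*L\cong\mathrm{pr}_W^*L$. So the identity of $\RG_c(W;L)$ factors through
$\RG_c([0,1)\times W;\mathrm{pr}_W^*L)=0$.

In (b), if $T$ avoids $\partial Y$, the Schoenflies theorem lets us take for $T$ a point or a straight
segment in $\DD$, and (a) applies. Otherwise $T\cup\partial Y$ is connected, so every component $W'$ of
$W$ is simply connected. Hence $L|_{W'}$ is constant, with value $V$ say, and $\RG_c(W';L)$ is a direct
summand of $\RG_c(W;V)=\RG(Y,T;V)=0$.
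\end{proof}

\begin{lem}\label{lem:fiber}
Let $Y\to I$ and $H:Y\to X$ be continuous maps, and let $(Y_s,T_s)$ be the fiber of $(Y,T)$ over $s$.
Suppose that $\RG(Y_s,T_s;H^*F)=0$ for all $s$, all Grothendieck categories $\A$ and all
$F\in D(X,N;\A)$. Then $\RG(Y,T;H^*F)=0$ for all such $\A$ and $F$.
\end{lem}

\begin{proof}
For sheaves of modules this is proper base change. In general, we may assume that $F$ is $j_!L$ or a
skyscraper sheaf at a special point. By the Gabriel--Popescu theorem \cite{GP}, there is an exact functor
$q$ from a module category to $\A$ with a fully faithful right adjoint. Applying that adjoint to the
stalks writes $F=qF'$ with $F'$ a constructible sheaf of modules. The functor $q$ is exact and preserves
colimits. So it commutes with $H^*$ and with the cohomology of compact pairs, which is computed by a
filtered colimit of \v{C}ech complexes of finite covers.
\end{proof}

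\end{document}
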